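\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\let\le\leqslant
\let\ge\geqslant
\let\bar\overline
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\tr}{tr}
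\numberwithin{equation}{section}

\begin{document}

\title[Galois orbits of preperiodic points]{Galois orbits of preperiodic points in one-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_t$ be a one-parameter family of endomorphisms of $\P^N$ over a number field $K$ of degree $n$. We prove that for all but $O(D^\kappa X^n)$ parameters $t\in K$ of height at most $X$, specialization is a degree-preserving bijection between the preperiodic points of $f$ of degree at most $D$ over $K(T)$ and those of $f_t$ of degree at most $D$ over $K$. Here $\kappa$ depends only on $N$, and the bound is uniform in $D$ and $X$. The exponent of $X$ is optimal, and the dependence on $D$ cannot be better than polynomial. The case $N=D=1$ is Olechnowicz's Strong Zero-Density Conjecture. For almost all $t$, we also describe the portraits of $f_t$ over all number fields of degree up to $\exp(c\sqrt{\log X})$ simultaneously.
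\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, put $n=[K:\Q]$, and let $f:\P^N\to\P^N$ be a morphism of degree $d\ge2$ defined over $K(T)$. Substituting $t$ for $T$ gives a morphism $f_t$ of the same degree for all $t$ in a dense open set $U\subseteq\A^1$. The Uniform Boundedness Conjecture of Morton and Silverman \cite{MS} predicts that $\#{\PrePer}(f_t,K)$ is bounded on $U(K)$. Together with Hilbert's irreducibility theorem, it would imply that $f_t$ seldom has $K$-rational preperiodic points besides those inherited from $f$.

Olechnowicz proved a qualitative form of this consequence unconditionally. Write $\Num(A,X)$ for the number of elements of $A\subseteq K$ of absolute multiplicative height at most $X$, so that $\Num(K,X)\asymp X^{2n}$. Let $E$ be the set of $t\in U(K)$ at which
\[\PrePer(f,K(T))\to\PrePer(f_t,K)\]
fails to be bijective. For $N=1$, he showed that $\Num(E,X)=o(X^{2n})$ \cite[Theorem 4.1]{Ole}. His \emph{Strong Zero-Density Conjecture} asks for a power saving, and he obtained the bound $O(X^{3n/2+\varepsilon})$ for families with a ``denominator lemma'' \cite[Theorem 6.2]{Ole}.

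The rational points are only the first layer of the set of preperiodic points, and here we study the higher layers too. The \emph{degree} of a point is the degree of its field of definition over $K(T)$ or over $K$, as appropriate; it is the size of its Galois orbit. Put
\begin{align*}
\Gamma(D)&=\{P\in\PrePer(f,\bar{K(T)}):\deg P\le D\},\\
\Gamma_t(D)&=\{z\in\PrePer(f_t,\bar K):\deg z\le D\}.
\end{align*}
Specialization $P\mapsto P_t$ maps the first set to the second (see Section \ref{sec:spec}). The \emph{exceptional set in degree $D$} is
\[E_D=\{t\in U(K):\Gamma(D)\to\Gamma_t(D)\text{ is not a degree-preserving bijection}\}.\]
Thus $E=E_1\subseteq E_2\subseteq\cdots$. Our main result bounds all of these sets at once.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\textit{There is a constant $\kappa=\kappa(N)$ such that, for every one-parameter family $f_t$ of endomorphisms of $\P^N$ over $K$,
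\[\Num(E_D,X)\ll D^\kappa\,\Num(K,X)^{1/2}\]
for all $D\ge1$ and $X\ge2$. The implied constant depends only on $f$ and $K$.}
\medskip

Taking $N=D=1$ gives the Strong Zero-Density Conjecture with exponent $1/2$. But $D$ is free to grow like a power of $X$. If $0<c<n/\kappa$, then for almost all $t$ of height at most $X$, every Galois orbit of preperiodic points of $f_t$ of size at most $X^c$ comes from a unique generic orbit of the same size. No restriction is placed on the period, the tail length, or the field in which the points lie.

One would like to dispense with the bound on the degree altogether. That statement is false. For $f_t(z)=z^3/t$ over $\Q$, \emph{every} parameter $t$ belongs to $E_D$ once $D\ge2H(t)^2$, while $\Num(E_1,X)\gg\Num(\Q,X)^{1/2}$ (Example \ref{eg:sharp}). So the exponent $1/2$ is sharp, and a power of the height is the true range of validity. We have not determined the best $\kappa$.

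Theorem \ref{thm:main} lifts preperiodic points one orbit at a time. In a shorter range, whole portraits can be lifted.

\medskip
\noindent\textbf{Theorem \ref{thm:portraits}.}
\textit{There is a constant $C=C(f,K)$ such that all but at most $\exp(C(\log 2D)^2)X^n$ parameters $t\in U(K)$ of height at most $X$ have the following property. For every number field $L\supseteq K$ with $[L:K]\le D$, there is an extension $\cL/K(T)$, of degree dividing $[L:K]$, for which specialization is an isomorphism of portraits $\PrePer(f,\cL)\to\PrePer(f_t,L)$.}
\medskip

We do not know whether the bound here can be made polynomial in $D$. Our last result computes all moments of the number of preperiodic points.

\medskip
\noindent\textbf{Theorem \ref{thm:moments}.}
\textit{There is a constant $\kappa=\kappa(N)$ such that for each integer $m\ge1$,
\[\sum_{\substack{t\in U(K)\\H(t)\le X}}\#\Gamma_t(D)^m=\#\Gamma(D)^m\cdot\Num(U(K),X)+O(D^{\kappa m}X^n),\]
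where the implied constant depends only on $f$, $K$, and $m$.}
\medskip

For $N=D=1$, the error term in \cite[Theorem 5.1]{Ole} is $O(\Num(E,X)X^{C/\log\log X})$.

The proofs have two parts, and both must be polynomial in $D$. First we show that, apart from $O(D^{O(1)}X^\varepsilon)$ sporadic pairs $(t,z)$, every $z\in\Gamma_t(D)$ specializes from a point of degree $O(D^{O(1)})$ (Proposition \ref{propn:cover}). The reason is that iteration keeps the height of a preperiodic point small, whereas it usually makes the degree of a subvariety large. Second, we show that the generic orbits so obtained rarely split. The versions of Hilbert's theorem in \cite{PS,CDHNV} have constants exponential in the degree (see \cite{DW} for the question of polynomial bounds), so we prove the version that we need (Proposition \ref{propn:hilbert}).

The closest earlier work after \cite{Ole} is that of Lee \cite{Lee}. Among other things, he obtained an unconditional asymptotic for the total number of rational preperiodic points of $z^2+t$ over $\Q$, which gives $\Num(E_1,X)\ll X$ for that family. He counts rational points on the graph of an iterate, an idea which also underlies Section \ref{sec:sporadic}. Zhang \cite{Zhang} proved uniform boundedness for $z^d+t$ with $d\ge4$, and Ji and Xie \cite{JX} proved its function field analogue along one-parameter families on $\P^1$. As for points of higher degree, Krumm \cite{Krumm} studied the specializations of the dynatomic polynomials of $z^2+t$ for several fixed periods, and Yap \cite[Proposition 10.4]{Yap} bounded the number of preperiodic points of degree at most $D$ of a single rational function by a power of $D$.

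We borrow several techniques. The use of the pigeonhole principle to count points in the manner of Bombieri--Pila \cite{BP} follows Wilkie \cite{Wilkie} and Habegger \cite{Habegger}. Descent through subvarieties of large degree appears in Ellenberg--Lawrence--Venkatesh \cite{ELV}. Section \ref{sec:hilbert} combines the global determinant method of Heath-Brown, Salberger, and Walsh \cite{HB,Salberger,Walsh} with a Wronskian zero estimate of the kind used in Shidlovsky's lemma.

Section \ref{sec:background} collects notation and the results we quote. Section \ref{sec:spec} establishes the basic properties of specialization. Sections \ref{sec:sporadic} and \ref{sec:hilbert} contain the two parts of the argument, and Section \ref{sec:main} deduces the three theorems. Section \ref{sec:examples} treats two examples.

\section{Background}\label{sec:background}

We fix an embedding $\bar K\subset\C$. A \emph{$K$-variety} is reduced and irreducible over $K$, but need not be geometrically irreducible. The degree of a $K$-variety in affine space is the sum of the degrees of the geometric components of its projective closure.

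\subsection{Asymptotics}
Throughout, $D\ge1$ is an integer and $X\ge2$ is real, and all estimates are uniform in both. Unless stated otherwise, implied constants may depend on $f$, $K$, and $\varepsilon$, but \emph{exponents written $O(1)$ depend only on $N$}.

\subsection{Heights over number fields}
The absolute values $|\cdot|_v$ of $K$ extend the standard ones on $\Q$ and have local degrees $n_v$. We write $h=\log H$ for the absolute logarithmic height. The height of a polynomial is the projective height of its coefficient vector. Liouville's inequality says that
\[\log|\alpha|\ge-[\Q(\alpha):\Q]\,h(\alpha)\qquad(\alpha\in\bar\Q^\times).\]

\subsection{Heights over function fields}
Let $Z\subseteq\A^M$ be a locally closed $K$-variety of dimension $r\ge1$. Let $\widetilde Z$ be the normalization of its projective closure, and let $\cH$ be the hyperplane class on $\widetilde Z$. For $u_0,\dots,u_l\in K(Z)$, not all zero, put
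\[\eta(u_0:\dots:u_l)=-\sum_W\min_i\ord_W(u_i)\,(W\cdot\cH^{r-1}),\]
where $W$ runs over the prime divisors of $\widetilde Z$ and intersection numbers are taken over $K$. This is the Weil height for the product formula on $K(Z)$. For $r=1$ it is the usual height on a function field in one variable. Write $\eta(u)=\eta(1:u)$. Then
\[\max_i\eta(u_i)\le\eta(1:u_1:\dots:u_l)\le\sum_i\eta(u_i),\]
and the coordinate functions satisfy $\eta(1:x_1:\dots:x_M)=\deg Z$. By Gauss's lemma, a root in $K(Z)$ of a nonzero polynomial has height at most that of the polynomial.

\begin{lem}\label{lem:degrees}\hfill
\begin{enumerate}[(a)]
\item Let $\psi_1,\dots,\psi_J:Z\to\P^N$ be morphisms over $K$, and let $Q$ be a multihomogeneous form over $K$ of multidegree $(k,\dots,k)$. If $Q(\psi_1,\dots,\psi_J)$ is not identically zero, then the components of its zero set have dimension $r-1$ and total degree at most $k\sum_j\eta(\psi_j)$.
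\item If $u_1,\dots,u_J\in K(Z)$, then the graph of $(u_1,\dots,u_J)$ in $\A^{J+M}$ has degree at most $(\deg Z+\sum_j\eta(u_j))^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Represent $\psi_j$ by a tuple $(u_{ji})_i$ in $K(Z)$. The divisor
\[\operatorname{div}Q((u_{ji}))-k\sum_j\sum_W\min_i\ord_W(u_{ji})\,W\]
is effective, has degree $k\sum_j\eta(\psi_j)$, and contains the preimage of the zero set in its support.

(b) Pass to a normal projective model over $\widetilde Z$ on which $(1:u:x)$ is a morphism to $\P^{J+M}$, and let $\cH'$ be the resulting hyperplane class. The graph has degree $(\cH')^r$. By the projection formula,
\[\cH'\cdot\cH^{r-1}=\eta(1:u:x)\le\deg Z+\sum_j\eta(u_j).\]
Both classes are nef, so the Khovanskii--Teissier inequality \cite[Theorem 1.6.1]{Laz}, applied on the geometric components, gives $(\cH')^r(\cH^r)^{r-1}\le(\cH'\cdot\cH^{r-1})^r$. Finally, $\cH^r\ge1$.
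\end{proof}

\subsection{Parametrization}
We use the Yomdin--Gromov lemma in the following form, due to Binyamini and Novikov \cite[Theorem 1]{BN}.

\begin{propn}\label{propn:BN}
Let $S\subseteq[0,1]^l$ be a semialgebraic set of dimension at most $\mu$, defined by conditions $p_j=0$ or $p_j<0$ with $\sum\deg p_j\le\beta$. For each integer $\rho\ge1$, the set $S$ is covered by the images of $O_l(\beta^{O_l(1)}\rho^\mu)$ maps $\phi:(0,1)^\mu\to S$ of class $C^\rho$ with $\|\partial^\alpha\phi\|_\infty\le\alpha!$ for all $|\alpha|\le\rho$.
\end{propn}

\subsection{Frobenius elements}
Let $F\in O_K[T,Y]$ be monic of degree $m$ in $Y$, with discriminant $\Delta(T)\ne0$. Let $G$ and $G^0$ be its Galois groups over $K(T)$ and $\bar K(T)$. The next statement is a standard form of Weil's bound.

\begin{propn}\label{propn:weil}
Let $\Delta_0\in\Z[T]$ be squarefree of degree $e\ge1$. Let $\fp$ be a prime of norm $q$ which divides neither $m!$ nor the leading coefficient nor the discriminant of $\Delta_0$, and suppose that $\Delta$ is a unit of $O_{K,\fp}[T,1/\Delta_0]$. For $\xi\in\F_q$ with $\Delta_0(\xi)\ne0$, let $\sigma_\xi\in G$ be a Frobenius element at $\xi$. If $V$ is a representation of $G$ over $\Q$ with $V^{G^0}=0$, then
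\[\Big|\sum_\xi\tr(\sigma_\xi\mid V)\Big|\le(e-1)\sqrt q\,\dim V.\]
\end{propn}

\begin{proof}
The splitting field defines an \'etale $G$-cover of $\operatorname{Spec}O_{K,\fp}[T,1/\Delta_0]$. The boundary in $\P^1$ is \'etale over $O_{K,\fp}$, and $\fp\nmid\#G$. By Grothendieck's specialization theorem \cite[Expos\'e XIII, \S2]{SGA1}, the geometric monodromy group modulo $\fp$ is again $G^0$. Hence the tame $\ell$-adic sheaf attached to $V$ has $H^0_c=H^2_c=0$, and $\dim H^1_c=(e-1)\dim V$ by the Euler characteristic formula. Now apply the trace formula and the Riemann hypothesis \cite[Th\'eor\`eme 3.3.1]{Deligne}.
\end{proof}

We also use the estimates of Chebyshev and Mertens for $K$:
\begin{equation}\label{eq:mertens}
\sum_{\Nm\fp\le x}\log\Nm\fp\ll x,\qquad\sum_{\Nm\fp\le x}\frac{\log\Nm\fp}{\Nm\fp}=\log x+O(1)\qquad(x\ge1).
\end{equation}

\section{Specialization}\label{sec:spec}

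Write $f=(F_0:\dots:F_N)$, where the forms $F_j\in K[T][x_0,\dots,x_N]$ have altogether coprime coefficients. Let $d'$ be their largest degree in $T$, and let $R_f\in K[T]$ be their resultant. The domain of definition is $U=\{R_f\ne0\}$.

For each $t\in U(K)$, choose an extension to $\bar{K(T)}$ of the valuation $\ord_{T-t}$ of $\bar K(T)$. Its residue field is $\bar K$, and reduction defines the specialization map $P\mapsto P_t$ on $\P^N(\bar{K(T)})$. It satisfies
\[f(P)_t=f_t(P_t)\quad\text{and}\quad\deg P_t\le\deg P.\]
Any two choices differ by an automorphism over $\bar K(T)$, so $E_D$ does not depend on the choice.

The first lemma is well known; compare \cite{CS}.

\begin{lem}\label{lem:height}\hfill
\begin{enumerate}[(a)]
\item If $t\in U(K)$ and $z\in\PrePer(f_t,\bar K)$, then $h(z)\ll h(t)+1$.
\item If $[\cL:K(T)]=m$ and $P\in\PrePer(f,\cL)$, then $\eta(P)\ll m$, where the height is computed in $\cL$.
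\end{enumerate}
\end{lem}

\begin{proof}
For some $M$ there are identities $R_fx_i^M=\sum_jG_{ij}F_j$, where the $G_{ij}$ are forms of degree $M-d$ over $K[T]$. Evaluate at $(t,z)$, estimate at each place, and use the product formula to remove $R_f(t)$. This gives
\[d\,h(z)\le h(f_t(z))+O(h(t)+1).\]
Applying this to a point of largest height in a finite orbit proves (a). The same argument over $\cL$ proves (b), because $\eta(T)=m$.
\end{proof}

\begin{lem}\label{lem:collide}
If $P,P'\in\Gamma(D)$ are distinct, then $P_t=P'_t$ for only $O(D^2)$ values of $t\in U(K)$.
\end{lem}

\begin{proof}
The field $\cL=K(T)(P,P')$ has degree at most $D^2$. View $P$ and $P'$ as morphisms on the normal projective curve with function field $\cL$. Some $2\times2$ minor of their coordinates is a nonzero section of a line bundle of degree $\eta(P)+\eta(P')\ll D^2$. It vanishes at a point above each $t$ in question.
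\end{proof}

\section{Sporadic points}\label{sec:sporadic}

By Northcott's theorem, the set
\[\cS=\cS(D,X)=\{(t,z):t\in U(K),\ H(t)\le X,\ z\in\Gamma_t(D)\}\]
is finite. The goal of this section is to show that nearly all of it comes from generic preperiodic points of controlled degree.

\begin{propn}\label{propn:cover}
Let $\varepsilon>0$. For each $D$ there is an integer $D'$, independent of $X$ and satisfying $D\le D'\ll D^{O(1)}$, with the following property. For each $X$ there is a set $\Pi\subseteq\Gamma(D')$ with $\#\Pi\ll D^{O(1)}X^\varepsilon$ such that all but $O(D^{O(1)}X^\varepsilon)$ elements of $\cS$ have the form $(t,P_t)$ with $P\in\Pi$.
\end{propn}

We begin by constructing auxiliary polynomials. It matters that their degree depends on neither the variety nor the height.

\begin{lem}\label{lem:aux}
Put $J=4N+7$ and $M=J+N+1$, and let $\varepsilon>0$. There is a positive integer $C=C(N,n,\varepsilon)$ such that the following holds with $k=CD$. Let $Z\subseteq\A^M$ be a closed $K$-variety of degree $\delta$ and dimension $r$, where $1\le r\le N+1$, and let $B\ge1$. Then there is a collection of
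\[O\big((\delta D)^{O(1)}\exp(\varepsilon B)\big)\]
nonzero polynomials in $\Z[u_1,\dots,u_J]$, of degree less than $k$ in each variable, such that every $u\in Z(\bar K)$ of degree at most $D$ with $h(u_1),\dots,h(u_J)\le B$ is a zero of one of them.
\end{lem}

\begin{proof}
We may assume that $\varepsilon\le1$ and, after adding a constant to $B$, that $B$ is large in terms of $N$ and $\varepsilon$. In this proof, implied constants inside exponentials depend only on $N$.

For $I\subseteq\{1,\dots,M\}$, invert the coordinates indexed by $I$ on the part of $Z(\C)$ where they are nonzero. Let $Z_I$ consist of the resulting points whose coordinates all have modulus less than $2$. Every point of $Z(\C)$ gives a point of some $Z_I$. Inversion preserves heights and fields of definition. Moreover, a polynomial of the required type in the new coordinates yields one in the old, after multiplication by $u_i^{k-1}$ for each $i\in I$ with $i\le J$. So it suffices to treat a single $Z_I$.

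The variety $Z$ is the zero set of polynomials of degree at most $\delta$. Clearing denominators and summing squared moduli, we see that $Z_I\subseteq[-2,2]^{2M}$ is defined by real conditions of total degree $O(\delta)$. Rescale and apply Proposition \ref{propn:BN} with $\rho=k^2$. This covers $Z_I$ by $O(\delta^{O(1)}k^{4r})$ maps $\phi:(0,1)^{2r}\to\C^M$ whose components satisfy $|\partial^\alpha\phi_i|\le6\,\alpha!$ for $|\alpha|\le\rho$. At any point, the Taylor expansion to order $\rho$ of a product of at most $kJ$ components is majorized by
\[6^{kJ}\prod_{i=1}^{2r}(1-x_i)^{-kJ}.\]
Its coefficients are therefore at most $\exp(O(k^2))$.

Cut the domain of each $\phi$ into $O(\exp(\varepsilon B))$ cubes of side
\[\theta=1/\lceil\exp(\varepsilon B/2r)\rceil.\]
We construct one polynomial for each cube. There are at least $\exp(Bk^J)$ polynomials $Q$ of the allowed degrees with integer coefficients in $[0,\exp B]$. At the centre of the cube, $Q\circ\phi$ has at most $k^{4r}$ Taylor coefficients of order less than $\rho$, each of modulus at most $\exp(B+O(k^2))$. Sorting each coefficient into squares of diameter $\theta^\rho$ divides the polynomials into $\exp(O(Bk^{4r+2}))$ classes. Since $J\ge4r+3$, two of them lie in the same class when $C$ is large. Their difference $Q$ satisfies, by Taylor's theorem,
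\[|Q\circ\phi|\le\exp(B+O(k^2))\,\theta^\rho\le\exp\Big(B-\frac{\varepsilon Bk^2}{4r}\Big)\]
throughout the cube.

Suppose that $u$ is one of the algebraic points to be covered and lies in the image of the cube. Then $Q(u)$ has degree at most $nD$ over $\Q$ and height at most $3JkB$. If it is nonzero, Liouville's inequality gives $|Q(u)|\ge\exp(-3nJDkB)$. For large $C$ the two estimates are incompatible. Hence $Q(u)=0$.
\end{proof}

Of course, these polynomials might vanish identically on $Z$. We use the dynamics to prevent this. Cover $U\times\P^N$ by the $N+1$ standard charts $U\times\A^N$. A closed $K$-variety in a chart is a \emph{preperiodic curve} if it is a curve dominating $U$ whose generic point is preperiodic under $f$.

\begin{lem}\label{lem:descent}
Let $\varepsilon>0$, and let $Z$ be a closed $K$-variety in a chart, of degree $\delta$ and dimension $r\ge1$. If $Z$ is not a preperiodic curve, then $\cS\cap Z$ is covered by $O((\delta D)^{O(1)}X^\varepsilon)$ closed $K$-subvarieties of $Z$ of dimension $r-1$ and degree $O((\delta D)^{O(1)})$.
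\end{lem}

\begin{proof}
By Lemma \ref{lem:height}(a), there is a constant $C_1\ge2$ such that
\[h(f_t^i(z))\le B:=C_1\log X\]
for all $(t,z)\in\cS$ and all $i\ge0$. Take $J$ and $k$ from Lemma \ref{lem:aux}, with $\varepsilon/C_1$ in place of $\varepsilon$. Let $\psi_i:Z\to\P^N$ be the morphism $(t,z)\mapsto f_t^i(z)$, and put $\eta_i=\eta(\psi_i)$. Then
\[\eta_0\le\delta\quad\text{and}\quad\eta_{i+1}\le d\eta_i+d'\delta.\]
Set $\tau_1=\delta$. For $j=1,\dots,J$ in turn, let $i_j$ be the least index with $\eta_{i_j}>\tau_j$, if there is one, and set $\tau_{j+1}=NJk\,\eta_{i_j}$. By minimality, $\eta_{i_j}\le(d+d')\tau_j$. Thus all the $\tau_j$ and $\eta_{i_j}$ that get defined are $O(k^J\delta)$.

\medskip
\noindent\textit{Case 1: Some $i_j$ does not exist.}
Then $\eta_i\ll k^J\delta$ for every $i$. Since $\cS$ is finite, there are $a<b$ such that $f_t^a(z)=f_t^b(z)$ for all $(t,z)\in\cS$. For fixed $t$, this equation has finitely many solutions $z$, since $f_t^a$ and $f_t^b$ pull a hyperplane back to classes of different degrees on any curve in $\P^N$. So if $\psi_a=\psi_b$, then $Z$ would be a preperiodic curve. Hence some $2\times2$ minor of $(\psi_a,\psi_b)$ is not identically zero. Its zero set contains $\cS\cap Z$ and has degree at most $\eta_a+\eta_b\ll k^J\delta$, by Lemma \ref{lem:degrees}(a).

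\medskip
\noindent\textit{Case 2: All of $i_1,\dots,i_J$ exist.}
For each $j$, dehomogenize $\psi_{i_j}$ with respect to a coordinate that is not identically zero. Among the resulting $N$ functions, let $u_j\in K(Z)$ have the largest height. Then $\eta_{i_j}/N\le\eta(u_j)\le\eta_{i_j}$, and so
\begin{equation}\label{eq:growth}
\eta(u_j)>k\sum_{l<j}\eta(u_l)\qquad(1\le j\le J).
\end{equation}

We claim that no nonzero polynomial over $K$ of degree less than $k$ in each variable vanishes at $(u_1,\dots,u_J)$. Otherwise, take such a relation among $u_1,\dots,u_j$ with $j$ minimal. It exhibits $u_j$ as a root of a nonzero polynomial over $K(Z)$ of height at most $k\sum_{l<j}\eta(u_l)$, contrary to \eqref{eq:growth}.

By Lemma \ref{lem:degrees}(a), the locus where one of the chosen denominators vanishes has degree $O(k^J\delta)$. Include its components in the cover. Each remaining point of $\cS\cap Z$ lifts to a point of degree at most $D$ on the graph of $(u_1,\dots,u_J)$, at which the $u_j$ take values of height at most $B$. The graph has degree $O((k^J\delta)^r)$, by Lemma \ref{lem:degrees}(b). Applying Lemma \ref{lem:aux} to its closure, we cover the remaining points by $O((\delta D)^{O(1)}X^\varepsilon)$ equations $Q(u_1,\dots,u_J)=0$. By the claim, none holds identically on $Z$. After homogenization, Lemma \ref{lem:degrees}(a) shows that each cuts out a set of degree at most $k\sum_j\eta_{i_j}\ll k^{J+1}\delta$.
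\end{proof}

\begin{proof}[Proof of Proposition \ref{propn:cover}]
Start with the $N+1$ charts. Apply Lemma \ref{lem:descent}, with $\varepsilon/(N+1)$, to each variety at hand which has positive dimension and is not a preperiodic curve, and repeat. After $N+1$ rounds, $\cS$ is covered by $O(D^{O(1)}X^\varepsilon)$ closed points and preperiodic curves. Their degrees are bounded by some $D'\ll D^{O(1)}$ independent of $X$, and we may take $D'\ge D$. The closed points account for $O(D^{O(1)}X^\varepsilon)$ elements of $\cS$.

Let $\Pi$ be the union of the geometric generic fibres of the curves. Each curve contributes one Galois orbit, of size at most $D'$. Given $(t,z)\in\cS$ on one of the curves, choose a geometric component through it and a place of that component centred at $(t,z)$. Some $\bar K(T)$-embedding of its function field into $\bar{K(T)}$ induces this place from our chosen valuation. The corresponding $P\in\Pi$ has $P_t=z$.
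\end{proof}

\begin{cor}\label{cor:count}
We have $\#\Gamma(D)\ll D^{O(1)}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{propn:cover} with $\varepsilon=1/2$, and suppose that $P\in\Gamma(D)\setminus\Pi$. The pair $(t,P_t)$ lies in $\cS$ for each of the $X-O(1)$ integers $t\in U(K)$ between $1$ and $X$. By Lemma \ref{lem:collide}, only $O(D'^2\#\Pi)$ of these pairs are accounted for by $\Pi$. Hence $X\ll D^{O(1)}X^{1/2}$. This fails for a suitable $X\ll D^{O(1)}$ independent of $P$. For that $X$ we have $\Gamma(D)\subseteq\Pi$.
\end{proof}

\section{Irreducibility}\label{sec:hilbert}

We now show that a given generic orbit seldom splits. In the next proposition and its proof, implied constants depend only on $K$, and exponents $O(1)$ are absolute.

\begin{propn}\label{propn:hilbert}
Let $F\in K[T,Y]$ be irreducible of degree $m\ge1$ in $Y$, and put $A=2+\deg F+h(F)$. Then $F(t,Y)$ is irreducible of degree $m$ for all but $O(A^{O(1)}X^n)$ values of $t\in K$ with $H(t)\le X$.
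\end{propn}

The usual proofs examine one auxiliary curve for each subset of the roots. To avoid this, we regard a factor of $F(t,Y)$ as a vector in the permutation representation. Such a vector is fixed by Frobenius, and on average Frobenius fixes at most about half of the relevant space.

\begin{proof}
The \emph{size} of a polynomial over $O_K$ will mean the larger of its degree and the logarithm of the largest modulus of a conjugate of a coefficient. Scale $F$ to have integral coefficients and size $O(A^{O(1)})$. If $a(T)$ is its leading coefficient in $Y$, replace $F$ by $a(T)^{m-1}F(T,Y/a(T))$ and discard the roots of $a$. Thus we may assume that $F\in O_K[T,Y]$ is monic in $Y$ and has size $O(A^{O(1)})$. Its discriminant $\Delta(T)$ also has size $O(A^{O(1)})$.

Let $\cT_0$ be the set of $t$ of height at most $X$ such that $\Delta(t)\ne0$ and $F(t,Y)$ is reducible. It suffices to bound $R=\#\cT_0$. Put $k=\lfloor R/2\rfloor$. We may assume that
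\begin{equation}\label{eq:large}
k>C_2A^{C_3}\log X
\end{equation}
for a large constant $C_2=C_2(K)$ and a large absolute constant $C_3$, since otherwise we are done.

\medskip
\noindent\textit{Step 1: Invariant vectors.}
Let $\Omega=K(T)(y_1,\dots,y_m)$ be the splitting field of $F$, with arithmetic and geometric Galois groups $G\trianglerighteq G^0$. Let $G$ act on $\Q^m$ as it permutes the roots. For $Q\in K[T,Y]$, the map
\[\lambda_Q:\Q^m\to\Omega,\qquad w\mapsto\sum_jw_jQ(T,y_j),\]
is $\Q$-linear and $G$-equivariant. Let $V_0$ be the orthogonal complement of $(\Q^m)^{G^0}$.

For $t\in\cT_0$, fix a $\bar K(T)$-embedding $\iota_t:\Omega\bar K\to\bar K((T-t))$. The $\iota_t(y_j)$ are power series whose constant terms are the distinct roots of $F(t,Y)$. The action of $\Gal(\bar K/K)$ on coefficients induces an intransitive subgroup $G_t\subseteq G$. It surjects onto the Galois group of the constant field of $\Omega$, so $G_tG^0=G$.

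Choose a nonzero $G_t$-invariant vector $w_t\in\Z^m$ with coordinate sum $0$ and entries of modulus at most $m$. For instance, take $m\mathbf 1_S-(\#S)\mathbf 1$ for an orbit $S$. The orthogonal projection of $w_t$ to $(\Q^m)^{G^0}$ is fixed by $G_tG^0=G$ and has coordinate sum $0$. As $G$ is transitive, this projection vanishes. Thus $w_t\in V_0$.

Among the nonzero subrepresentations of $V_0$ over $\Q$, choose $V$ to maximize
\[\#\{t\in\cT_0:w_t\in V\}/\dim V.\]
The maximum is at least $R/m$. Put $r=\dim V$ and $\cT=\{t\in\cT_0:w_t\in V\}$. By maximality, every subrepresentation $V'\subseteq V$ satisfies
\begin{equation}\label{eq:spread}
\#\{t\in\cT:w_t\notin V'\}\ge\frac Rm\dim(V/V').
\end{equation}

By Vandermonde's determinant, the restrictions of $\lambda_{Y^b}$ for $0\le b<m$ span $\operatorname{Hom}_\Q(V,\Omega)$ over $\Omega$. Choose a set $\mathcal B$ of $r$ exponents giving a basis. Let $\mathcal Q$ be the $K$-vector space with basis
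\[T^aY^b\qquad(0\le a<k,\ b\in\mathcal B).\]
It has dimension $s=kr$, and $\lambda_Q|_V\ne0$ for every nonzero $Q\in\mathcal Q$. Since $w_t$ is fixed by $G_t$, the series $\iota_t\lambda_Q(w_t)$ has coefficients in $K$ for every $Q\in K[T,Y]$. Let $\ell_{t,j}(Q)$ be its coefficient of $(T-t)^j$.

\medskip
\noindent\textit{Step 2: A zero estimate.}
We claim that the linear forms $\ell_{t,j}$, for $t\in\cT$ and $0\le j<2m$, have no common zero $Q\ne0$ in $\mathcal Q$.

Suppose that $Q$ is one. Put $V'=V\cap\ker\lambda_Q$ and $r'=\dim(V/V')$. The $\bar K$-span of $\lambda_Q(V)$ has some dimension $\rho$ with $1\le\rho\le r'$. Let $W\ne0$ be the Wronskian of a basis with respect to $d/dT$. The span is stable under $G^0$, so $G^0$ multiplies $W$ by constants. Therefore $W$ has the same order at all places above a given $c\in\P^1(\bar K)$. Normalize these orders to extend those of $\bar K(T)$; then $\sum_c\ord_cW=0$.

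The basis elements are integral over $\bar K[T]$. Hence $\ord_cW\ge0$ if $c$ is finite and $\Delta(c)\ne0$. At a root of $\Delta$, differentiation lowers orders by at most $1$, so $\ord_cW\ge-\rho^2$. At infinity the basis elements and their derivatives have poles of order at most $k+m\deg F$, so $\ord_\infty W\ge-\rho(k+m\deg F)$. Finally, if $t\in\cT$ and $w_t\notin V'$, we may take $\lambda_Q(w_t)$ as a basis element, which shows that $\ord_tW\ge2m-\rho\ge m$. By \eqref{eq:spread},
\[Rr'\le\rho(k+m\deg F)+\rho^2\deg\Delta\le r'(k+m\deg F+m\deg\Delta).\]
Since $R\ge2k$, this contradicts \eqref{eq:large}.

Identify each linear form on $\mathcal Q$ with the row of its values on the monomial basis. By the claim, some $s$ of the rows $\ell_{t,j}$ have determinant $\Theta\in K^\times$.

\medskip
\noindent\textit{Step 3: Heights.}
Put $g_{t,b}=\iota_t\lambda_{Y^b}(w_t)\in K[[T-t]]$. Let $\gamma_v(t)$ be the maximum of $1$ and the $v$-adic absolute values of the first $2m$ coefficients of $g_{t,0},\dots,g_{t,m-1}$.

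For a root $y$ of $F$ and $j\ge1$, implicit differentiation gives
\[y^{(j)}=Q_j(T,y)/F_Y(T,y)^{2j-1},\]
where, with $\partial=F_Y\partial_T-F_T\partial_Y$,
\[Q_1=-F_T,\qquad Q_{j+1}=F_Y\,\partial Q_j-(2j-1)Q_j\,\partial F_Y.\]
For $j<2m$, the polynomial $Q_j$ has size $O(A^{O(1)})$. The roots of $F(t,Y)$ have height $O(A^{O(1)}\log X)$, and hence so do the first $2m$ coefficients of each $\iota_t(y_i)$. The numbers defining $\gamma_v(t)$ are integer polynomials of size $O(A^{O(1)})$ in these $2m^2$ coefficients. Thus $\sum_vn_v\log\gamma_v(t)\ll A^{O(1)}\log X$.

Put $M_v(t)=\max\{1,|t|_v\}^k\gamma_v(t)$. By \eqref{eq:large},
\begin{equation}\label{eq:rows}
\sum_vn_v\log M_v(t)\le nk\log X+k.
\end{equation}
The entries of $\ell_{t,j}$ are the coefficients of $(T-t)^j$ in $T^ag_{t,b}$. They are bounded by $M_v(t)$ if $v$ is finite, and by $2^kM_v(t)$ if $v$ is infinite. Writing $M_v$ for the product of the $M_v(t)$ over the $s$ chosen rows, we get
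\begin{equation}\label{eq:trivial}
|\Theta|_v\le M_v\quad(v\nmid\infty),\qquad|\Theta|_v\le s!\,2^{ks}M_v\quad(v\mid\infty).
\end{equation}

\medskip
\noindent\textit{Step 4: Divisibility.}
Let $\Delta_1=T\cdot N_{K/\Q}\Delta\in\Z[T]$. Let $\Delta_0$ be the product of its distinct primitive irreducible factors of positive degree, and put $e=\deg\Delta_0$. Let $\beta$ be the absolute value of the product of $3\,m!$, the leading coefficient of $\Delta_1$, and the discriminant of $\Delta_0$. By Gelfond's inequality for factors,
\[e\ll A^{O(1)}\quad\text{and}\quad\log\beta\ll A^{O(1)}.\]
Proposition \ref{propn:weil} applies to $V$ at every prime $\fp\nmid\beta$. Fix such a prime, with norm $q$ and place $v$. We shall show that
\begin{equation}\label{eq:gain}
n_v\log|\Theta|_v\le n_v\log M_v-\Big(\frac{ks}{q+4e\sqrt q}-3ms\Big)\log q.
\end{equation}

Let $\cO$ be the ring of integers of the unramified extension of $K_v$ of degree $m!$. Normalize each row $\ell_{t,j}$ by dividing it by an element of $K_v$ of absolute value $M_v(t)$. For each $\xi\in\P^1(\F_q)$, we find an integer $r_\xi$ and rows $L_{i,l}\in\cO^s$, depending only on $\xi$, such that every normalized row with $t\equiv\xi$ has an expansion
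\begin{equation}\label{eq:expand}
\sum_{i\ge0}\sum_{l=1}^{r_\xi}\alpha_{i,l}L_{i,l},\qquad\ord_\fp\alpha_{i,l}\ge i-2m.
\end{equation}
Write $Q=\sum_{b\in\mathcal B}Q^{[b]}(T)Y^b$, so that $\iota_t\lambda_Q(w_t)=\sum_bQ^{[b]}g_{t,b}$. For finite $\xi$, fix a lift $t_0\in O_K$. There are three cases.

\begin{enumerate}[i.]
\item \textit{$\xi=\infty$.} Take $r_\xi=r$, and let $L_{i,b}(Q)$ be the coefficient of $T^{k-i}$ in $Q^{[b]}$, for $b\in\mathcal B$. For $i\le k$, the coefficient of $(T-t)^j$ in $T^{k-i}g_{t,b}$ has absolute value at most $|t|_v^{-i}M_v(t)$. This gives \eqref{eq:expand}.

\item \textit{$\Delta_0(\xi)=0$.} Take $r_\xi=r$, and let $L_{i,b}(Q)$ be the coefficient of $(T-t_0)^i$ in $Q^{[b]}$. After normalization, the coefficient of $(T-t)^j$ in $(T-t_0)^ig_{t,b}$ has order at least $i-j$. Again \eqref{eq:expand} holds.

\item \textit{$\xi$ is finite and $\Delta_0(\xi)\ne0$.} By Hensel's lemma, $F$ has $m$ roots in $\cO[[T-t_0]]$. Fix a $K(T)$-embedding $\iota$ of $\Omega$ into the fraction field of this ring. Frobenius acts on coefficients and induces a Frobenius element $\sigma_\xi\in G$. Let $r_\xi=\dim V^{\sigma_\xi}$, and let $z_1,\dots,z_{r_\xi}$ be a $\Z$-basis of $V^{\sigma_\xi}\cap\Z^m$. Let $L_{i,l}(Q)$ be the coefficient of $(T-t_0)^i$ in $\iota\lambda_Q(z_l)$.

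If $t\equiv\xi$, re-expansion identifies $\cO[[T-t_0]]$ with $\cO[[T-t]]$, compatibly with Frobenius. As embeddings of $\Omega$ into $\bar{K_v}((T-t))$, we have $\iota_t=\iota\circ g$ for some $g\in G$. Put $w=gw_t\in V\cap\Z^m$. Then $g_{t,b}=\iota\lambda_{Y^b}(w)$ for all $b<m$; in particular, $M_v(t)=1$. These series have coefficients in $K$, so $\lambda_{Y^b}(\sigma_\xi w-w)=0$ for all $b<m$. By Vandermonde's determinant, $\sigma_\xi w=w$. Writing $w=\sum_lc_lz_l$ with $c_l\in\Z$, we obtain
\[\ell_{t,j}=\sum_{i\ge j}\sum_lc_l\binom ij(t-t_0)^{i-j}L_{i,l},\]
which has the form \eqref{eq:expand}.
\end{enumerate}

Let $s_\xi$ be the number of chosen rows with $t\equiv\xi$. Classes with $r_\xi=0$ have $s_\xi=0$ and may be ignored. Expand the normalized determinant multilinearly using \eqref{eq:expand}. In a nonzero term, the rows of each class use distinct pairs $(i,l)$. So its order is at least
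\[\sum_\xi\sum_{a=0}^{s_\xi-1}\Big(\Big\lfloor\frac a{r_\xi}\Big\rfloor-2m\Big)\ge\sum_\xi\frac{s_\xi^2}{2r_\xi}-3ms\ge\frac{s^2}{2\sum_\xi r_\xi}-3ms,\]
by the Cauchy--Schwarz inequality. In case iii we have $2r_\xi\le r+\tr(\sigma_\xi\mid V)$, since every eigenvalue has real part at least $-1$. Cases i and ii concern at most $e+1$ classes. By Proposition \ref{propn:weil},
\[2\sum_\xi r_\xi\le rq+r(e-1)\sqrt q+2r(e+1)\le r(q+4e\sqrt q).\]
As $s=kr$, this proves \eqref{eq:gain}.

\medskip
\noindent\textit{Step 5: The product formula.}
Use \eqref{eq:gain} at the primes $\fp\nmid\beta$ of norm $q\le k/m$, and \eqref{eq:trivial} at all other places. Sum over $v$ and divide by $ks$. In view of \eqref{eq:rows}, \eqref{eq:mertens}, and $s\le k^2$, the product formula gives
\[\sum_{\fp\nmid\beta,\ q\le k/m}\frac{\log q}{q+4e\sqrt q}\le n\log X+O(1).\]
On the left, keep only the terms with $q>e^2$, and use
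\[\frac1{q+4e\sqrt q}\ge\frac1q-\frac{4e}{q^{3/2}}.\]
Partial summation gives $e\sum_{q>e^2}q^{-3/2}\log q\ll1$. Splitting at $q=\log\beta$ gives $\sum_{\fp\mid\beta}q^{-1}\log q\le\log\log\beta+O(1)$. So by \eqref{eq:mertens},
\[\log(k/m)-2\log e-\log\log\beta\le n\log X+O(1).\]
Therefore $R\ll me^2(\log\beta)X^n\ll A^{O(1)}X^n$.
\end{proof}

To apply this to preperiodic points, we need equations whose complexity is controlled by the degree of the points alone, regardless of their periods.

\begin{cor}\label{cor:tuples}
Let $P_1,\dots,P_j$ be preperiodic points of $f$ generating an extension $\cL/K(T)$ of degree $m$. Then
\[[K((P_1)_t,\dots,(P_j)_t):K]=m\]
for all but $O((jm)^{O(1)}X^n)$ parameters $t\in U(K)$ of height at most $X$.
\end{cor}

\begin{proof}
Dehomogenize each $P_i$ to obtain generators $u_1,\dots,u_{jN}$ of $\cL$. By Lemma \ref{lem:height}(b), each has height $O(m)$, so their poles lie above $O(jm)$ values of $T$. Call the other $t\in U(K)$ \emph{admissible}.

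Choose a primitive element $y=\sum c_iu_i$ with integers $0\le c_i\le m^2$. Let $F=\sum_{i=0}^ma_i(T)Y^i$ be its irreducible equation over $K$. Then $e:=\deg_TF=\eta(y)\ll jm$. If $t$ is admissible, then $y$ is integral above $t$, so $a_m(t)\ne0$ and the roots of $F(t,Y)$ are the specializations of the conjugates of $y$. By Lemma \ref{lem:height}(a), these roots have height $O(j(h(t)+\log2m))$.

Choose $2e+1$ admissible positive integers $t_l\ll jm$. The ratios $a_i(t_l)/a_m(t_l)$ then have height $O((jm)^{O(1)})$. Consider the linear system
\[b_i(t_l)=\frac{a_i(t_l)}{a_m(t_l)}\,b_m(t_l)\qquad\text{for all }i,l\]
in polynomials $b_0,\dots,b_m$ of degree at most $e$. For any solution, $b_ia_m-a_ib_m$ has more roots than its degree allows, and so vanishes. Since the $a_i$ are coprime and have maximal degree $e$, the solutions are exactly the constant multiples of $(a_0,\dots,a_m)$. By Cramer's rule, $h(F)\ll(jm)^{O(1)}$.

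Now apply Proposition \ref{propn:hilbert}. If $t$ is admissible and $F(t,Y)$ is irreducible, then $K((P_1)_t,\dots,(P_j)_t)$ contains the element $y_t$ of degree $m$. It is also contained in the residue field of $\cL$, which has degree at most $m$.
\end{proof}

\section{Orbit-preserving specializations}\label{sec:main}

\begin{thm}\label{thm:main}
There is a constant $\kappa=\kappa(N)$ such that, for every one-parameter family $f_t$ of endomorphisms of $\P^N$ over $K$,
\[\Num(E_D,X)\ll D^\kappa\,\Num(K,X)^{1/2}\]
for all $D\ge1$ and $X\ge2$. The implied constant depends only on $f$ and $K$.
\end{thm}

\begin{proof}
Take $D'$ from Proposition \ref{propn:cover} with $\varepsilon=1$. By Corollary \ref{cor:count}, $\#\Gamma(D')\ll D^{O(1)}$. Among the $t\in U(K)$ of height at most $X$, discard those for which
\begin{enumerate}[(i)]
\item some point of $\Gamma_t(D)$ is not the specialization of a point of $\Gamma(D')$;
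\item two distinct points of $\Gamma(D')$ have the same specialization; or
\item $\deg P_t\ne\deg P$ for some $P\in\Gamma(D')$.
\end{enumerate}
By Proposition \ref{propn:cover}, Lemma \ref{lem:collide}, and Corollary \ref{cor:tuples} respectively, each condition removes $O(D^{O(1)}X^n)$ parameters.

For the remaining $t$, specialization is injective and degree-preserving on $\Gamma(D')$, and its image contains $\Gamma_t(D)$. It therefore restricts to a degree-preserving bijection $\Gamma(D)\to\Gamma_t(D)$, so $t\notin E_D$. To finish, recall that $\Num(K,X)\asymp X^{2n}$ by Schanuel's theorem \cite{Schanuel}.
\end{proof}

\begin{thm}\label{thm:portraits}
There is a constant $C=C(f,K)$ such that all but at most $\exp(C(\log 2D)^2)X^n$ parameters $t\in U(K)$ of height at most $X$ have the following property. For every number field $L\supseteq K$ with $[L:K]\le D$, there is an extension $\cL/K(T)$, of degree dividing $[L:K]$, for which specialization is an isomorphism of portraits $\PrePer(f,\cL)\to\PrePer(f_t,L)$.
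\end{thm}

\begin{proof}
Consider the tuples of at most $1+\log_2D$ points of $\Gamma(D)$ which generate a field of degree at most $D^2$. By Corollary \ref{cor:count}, there are $\exp(O((\log2D)^2))$ of them. Discard $E_D$, as well as the parameters excluded by Corollary \ref{cor:tuples} for any of these tuples. The number discarded is within the stated bound.

Let $t$ be a remaining parameter, and let $L$ be given. Each point of $\PrePer(f_t,L)$ has a unique lift to $\Gamma(D)$. Adjoin these lifts to $K(T)$ one at a time, skipping any that is already rational, to obtain fields $\cL_j=K(T)(P_1,\dots,P_j)$. We claim that
\[[\cL_j:K(T)]=[K((P_1)_t,\dots,(P_j)_t):K]\le D.\]
This is trivial for $j=0$. If it holds for $j$, then $2^j\le D$ and $\cL_{j+1}$ has degree at most $D^2$. So $(P_1,\dots,P_{j+1})$ is one of our tuples, which gives the equality for $j+1$. The inequality holds because the specializations are defined over $L$.

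Let $\cL$ be the last field in the chain. By the claim, its residue field is generated by the $(P_i)_t$, and so is a subfield of $L$ of degree $[\cL:K(T)]$ over $K$. Hence $\PrePer(f,\cL)$ specializes into $\PrePer(f_t,L)$. This map is surjective by construction, and it is injective because $\PrePer(f,\cL)\subseteq\Gamma(D)$.
\end{proof}

\begin{thm}\label{thm:moments}
There is a constant $\kappa=\kappa(N)$ such that for each integer $m\ge1$,
\[\sum_{\substack{t\in U(K)\\H(t)\le X}}\#\Gamma_t(D)^m=\#\Gamma(D)^m\cdot\Num(U(K),X)+O(D^{\kappa m}X^n),\]
where the implied constant depends only on $f$, $K$, and $m$.
\end{thm}

\begin{proof}
Proposition \ref{propn:cover} with $\varepsilon=1/m$ gives $\#\Gamma_t(D)\le\#\Gamma(D')+e_t$, where $e_t\ge0$ and $\sum_te_t\ll D^{O(1)}X^{1/m}$. Only parameters in $E_D$ contribute to the error, which is therefore
\[\ll\#\Gamma(D')^m\,\Num(E_D,X)+\Big(\sum_te_t\Big)^m.\]
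Now apply Corollary \ref{cor:count} and Theorem \ref{thm:main}.
\end{proof}

\section{Postlude: Two families}\label{sec:examples}

The first example shows that the shape of Theorem \ref{thm:main} cannot be improved. It is a dynamical reading of the classical Aurifeuillian factorizations.

\begin{eg}\label{eg:sharp}
Let $f(z)=z^3/T$, so that $U=\A^1\setminus\{0\}$.
\begin{enumerate}[(a)]
\item Over any $K$, we have $\Num(E_1,X)\gg\Num(K,X)^{1/2}$.
\item Over $\Q$, every $t\ne0$ lies in $E_D$ for all $D\ge2H(t)^2$. In particular, Theorem \ref{thm:main} is false for $\kappa<1/2$.
\end{enumerate}
\end{eg}

\begin{proof}
The substitution $z=\sqrt T\,w$ conjugates $f$ to $w^3$. So the preperiodic points of $f$ are $0$, $\infty$, and the square roots of $T\omega$, where $\omega$ is a root of unity. If $\omega$ has order $M$, then $P=\sqrt{T\omega}$ has degree $2\varphi(M)$ over $\Q(T)$.

Over any $K$ we have $\Gamma(1)=\{0,\infty\}$, whereas $\sqrt t$ is fixed by $f_t$. Thus $E_1$ contains every nonzero square, and (a) follows from Schanuel's theorem.

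For (b), write $t$ as a square times a squarefree integer $a$, so that $|a|\le H(t)^2$. Take $M=|a|$ if $a\equiv1\pmod4$, and $M=2|a|$ otherwise. We claim that $a\omega$ is a square in $\Q(\omega)$. Recall that a root of unity of odd order is the square of one of its powers, and that a squarefree integer $b\equiv1\pmod 4$ is a square in the $|b|$th cyclotomic field.
\begin{enumerate}[i.]
\item If $a\equiv1\pmod4$, then both $a$ and $\omega$ are squares.
\item If $a\equiv3\pmod4$, then both $-a$ and $-\omega$ are squares.
\item If $a=2b$, then $\omega=\pm i\omega'$ with $\omega'$ of odd order. Thus $a\omega=b(1\pm i)^2\omega'$, and $b$ is a square because $-1$ is.
\end{enumerate}
It follows that $P_t\in\Q(\omega)$. Hence
\[\deg P_t\le\varphi(M)<\deg P=2\varphi(M)\le2|a|\le2H(t)^2.\]
For the last assertion, take $D=2X^2$ and let $X\to\infty$ through the integers.
\end{proof}

\begin{eg}
Let $f(z)=z^2+T$, and put $\nu(l)=\sum_{e\mid l}\mu(l/e)2^e$. By a theorem of Bousch \cite{Bousch}, the $\nu(l)$ finite points of exact period $l$ form a single Galois orbit over $\bar K(T)$. For $t\notin E_D$, specialization is a bijection $\Gamma(D)\to\Gamma_t(D)$ that commutes with the dynamics, so it preserves exact periods. Theorem \ref{thm:main} therefore has the following consequence.

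For each $\varepsilon>0$ there is $c>0$ such that, for all but $O(X^{n+\varepsilon})$ parameters $t\in K$ of height at most $X$ and for \emph{every} $l\ge1$, each finite point of exact period $l$ under $z^2+t$ has degree at least $\min\{\nu(l),X^c\}$ over $K$.

The family in Example \ref{eg:sharp} is isotrivial and this one is not. Our method does not decide whether the term $X^c$ can be removed here.
\end{eg}

\end{document}
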